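\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\renewcommand{\Pr}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\isSAT}{\text{ \rm is SAT}}
\newcommand{\isUNSAT}{\text{ \rm is UNSAT}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The 2-SAT Scaling Window: A Short Proof]
{A Short Proof of the Scaling Window Theorem for Random 2-SAT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bollob\'as, Borgs, Chayes, Kim and Wilson proved that a random 2-SAT formula
with $n$ variables and $(1+\eps)n$ clauses is satisfiable with probability
$1-\Theta(n^{-1}|\eps|^{-3})$ below a window of width $\Theta(n^{-1/3})$
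around $\eps=0$, and with probability $\exp(-\Theta(n\eps^3))$ above it.
We give a short, self-contained proof of their theorem in its full range.
Below the window, both bounds come from one first moment estimate. Above it,
we add unit clauses to the formula and remove the variables one at a time.
The exponential upper bound, which has been the hardest part of the theorem,
then follows by induction on the number of variables.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}\label{sec:intro}

Many random combinatorial structures change their character abruptly as a
density parameter passes a critical value. In a finite system the change is
spread over a short interval, the scaling window. One would like to know how
wide this interval is, and how quickly the two phases take over on either
side of it. Random 2-SAT is one of the few satisfiability problems for which
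both questions have been answered.

A random 2-SAT formula with $n$ variables and $\alpha n$ clauses is
satisfiable with probability tending to one if $\alpha<1$, and to zero if
$\alpha>1$. This is due to Chv\'atal and Reed \cite{CR92}, Goerdt
\cite{Goe96} and Fernandez de la Vega \cite{Fer92}. The window was
determined by Bollob\'as, Borgs, Chayes, Kim and Wilson \cite{BBCKW01}. Their
proof estimates the mean and variance of an order parameter, the spine, by
means of asymptotic counts of connected graphs. It then constructs many
structures called hourglasses, and merges them into a giant one by
sprinkling.

Kim \cite{Kim08} gave a second proof, which uses the Poisson cloning model
and a multi-phase analysis of the pure literal algorithm to describe the core
of the formula. He also found the sharp constant below the window.
Coppersmith, Gamarnik, Hajiaghayi and Sorkin \cite{CGHS04} rederived the lower
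bounds on the probability of satisfiability in their study of MAX 2-SAT.
Generating functions have yielded finer information below the window
\cite{Dov19} and exact enumeration formulae \cite{DPR21}. Recently Snow
\cite{Sno26} simplified the last stage of the hourglass argument, in adapting
it to a coloring problem.

In this paper we prove the main theorem of \cite{BBCKW01} directly. The only
outside results we use are Kolmogorov's maximal inequality and the Chernoff
bound for the binomial distribution.

We first fix notation. The {\em literals} on the Boolean variables
$x_1,\dots,x_n$ are the $x_i$ and their negations $\overline x_i$. Literals
are {\em strictly distinct} if their variables are different. A {\em clause}
is an unordered disjunction $u\vee v$ of two strictly distinct literals, so
there are $2n(n-1)$ clauses. A {\em formula} is a set of clauses. It is SAT
if some truth assignment satisfies all of them, and UNSAT otherwise. Let
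$F_{n,m}$ be a uniformly random formula with $m$ clauses, and let $F_{n,p}$
contain each clause independently with probability $p$. Write
\[
m=(1+\eps)n,\qquad \eps=\lambda n^{-1/3}.
\]
Constants implicit in $\Theta$ are absolute unless we say otherwise.

\begin{theorem}[\cite{BBCKW01}]\label{thm:main}
For suitable constants $0<\eps_0<1$ and $0<\lambda_0<\infty$, and all
sufficiently large $n$,
\[
\Pr(F_{n,m}\isSAT)=
\begin{cases}
1-\Theta(|\lambda|^{-3})
 &\text{if }-\eps_0n^{1/3}\le\lambda\le-\lambda_0,\\
\Theta(1)
 &\text{if }-\lambda_0\le\lambda\le\lambda_0,\\
\exp(-\Theta(\lambda^3))
 &\text{if }\lambda_0\le\lambda\le\eps_0n^{1/3}.
\end{cases}
\]
In the middle range the probability is also bounded away from $1$.
\end{theorem}

Since the probability is non-increasing in $m$, the window can be read off at
once.

\begin{corollary}
Fix a sufficiently small $\delta>0$. The values of $m/n$ for which
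$\delta<\Pr(F_{n,m}\isSAT)<1-\delta$ run from $1-\Theta(n^{-1/3})$ to
$1+\Theta(n^{-1/3})$, with constants depending on $\delta$.
\end{corollary}

The key to our proof is the probability $f_k(a)$ that $F_{k,p}$ stays
satisfiable when $a$ of its literals are required to be true. For $a\ge1$,
one step of unit propagation expresses $f_k(a)$ in terms of $f_{k-1}$. For
$a=0$ there is nothing to propagate. In that case we use instead that the two
values of a variable succeed or fail independently, once the clauses on the
other variables are known. These two relations are enough to prove a bound on
$f_k(a)$ by induction. We never have to exhibit a contradiction in a
supercritical formula.

Several of the ingredients are old. The ears and snakes of
Section~\ref{sec:structure} are variants of the bicycles and snakes of
\cite{CR92}. The analysis of unit propagation by counting unit clauses goes
back to Chao and Franco \cite{CF86}, and the effect of fixing variables in a
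critical formula is studied in \cite{BS25}. Our two lower bounds on the
probability of satisfiability follow the same ideas as those in
\cite{CGHS04}: bicycles below the window, and unit propagation above it.
Random walks with parabolic drift are familiar from the critical random graph
\cite{Ald97,NP10}. The comparison of $k$ with $k-1$ variables occurs in the
variance estimate of \cite{BBCKW01}. The square in our Lemma~\ref{lem:branch}
is a counterpart of the observation made there that a new clause destroys
satisfiability just when both of its literals lie in the spine. What appears
to be new is the induction built on that lemma, and the use of a single count
of ears for both subcritical bounds. The separate theorems of \cite{BBCKW01}
on the size of the spine are neither used nor reproved here.

The paper is arranged as follows. Section~\ref{sec:structure} contains two
deterministic lemmas on unsatisfiable formulae. In Section~\ref{sec:strategy}
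we state the version of Theorem~\ref{thm:main} for $F_{n,p}$, together with
the three lemmas on which it rests. That version is proved in
Section~\ref{sec:sat}, and the three lemmas in Section~\ref{sec:lemmas}.
Appendix~\ref{app} passes from $F_{n,p}$ to $F_{n,m}$.

\section{Paths of Implications in Unsatisfiable Formulae}\label{sec:structure}

We write $u\to v$ for the clause $\overline u\vee v$. Thus $u\to v$ and
$\overline v\to\overline u$ are the same clause. Let $V(B)$ denote the set of
variables occurring in a formula $B$. An UNSAT formula is {\em minimal} if
all its proper subformulae are SAT.

\begin{definition}
Let $B$ be a formula, possibly empty. An {\em ear} of $B$ is a sequence of
literals $w_0,w_1,\dots,w_{s+1}$, where $s\ge0$, such that
\begin{enumerate}
\item[(a)] $w_1,\dots,w_s$ are strictly distinct, and their variables lie
outside $V(B)$;
\item[(b)] the variable of each of $w_0$ and $w_{s+1}$ lies in $V(B)$ or is
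the variable of one of $w_1,\dots,w_s$;
\item[(c)] $w_i\to w_{i+1}$, for $0\le i\le s$, are $s+1$ different clauses,
none of which is in $B$.
\end{enumerate}
A formula {\em contains} the ear if it contains these $s+1$ clauses.
\end{definition}

\begin{lemma}\label{lem:ear}
If a minimal UNSAT formula $G$ is not a subformula of $B$, then $G$ contains
an ear of $B$.
\end{lemma}

\begin{proof}
We use the standard fact that $G$ has no autarky (cf.\ \cite{MS85}):
\begin{quote}
$(*)$ If $X$ is a non-empty set of strictly distinct literals on $V(G)$, then
$G$ has a clause $x\to y$ with $x\in X$ and $y\notin X$.
\end{quote}
Indeed, otherwise setting $X$ true would satisfy every clause involving a
variable of $X$. The remaining clauses form a proper subformula on the other
variables, so $G$ would be SAT.

If $V(G)\subset V(B)$, then any clause of $G\setminus B$ gives an ear with
$s=0$. Otherwise, take a longest path $w_1\to\dots\to w_s$ in $G$ satisfying
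(a); here $s\ge1$. Applying $(*)$ to $\{\overline w_1\}$ and to $\{w_s\}$
gives clauses $w_0\to w_1$ and $w_s\to w_{s+1}$ of $G$, and (b) holds because
the path is longest.

Each of the $s+1$ clauses involves a variable outside $V(B)$, so none is in
$B$. The $s-1$ inner clauses are different from one another, and they contain
neither the literal $w_1$ nor the literal $\overline w_s$. Hence (c) holds
unless the first and last clauses coincide, that is, unless $w_0=w_s$ and
$w_{s+1}=w_1$.

In that case the path closes up into a cycle. Applying $(*)$ to
$X=\{w_1,\dots,w_s\}$ gives a clause $w_i\to y$ with $y\notin X$. After
rotating the cycle we may assume that $i=s$. The rotated path is still a
longest one, and $y\ne w_1$, so $w_s,w_1,\dots,w_s,y$ is an ear.
\end{proof}

We also need a supply of minimal UNSAT formulae. Given strictly distinct
literals $w_1,\dots,w_\ell$ and indices $3\le i<j\le\ell-2$, call the formula
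consisting of the $\ell+1$ clauses
\[
w_1\to w_2\to\dots\to w_\ell,\qquad w_1\vee w_i,\qquad
\overline w_j\vee\overline w_\ell
\]
a {\em snake} of length $\ell$.

\begin{lemma}\label{lem:snake}
Every snake is a minimal UNSAT formula. For $6\le\ell\le n$, there are at
least $\frac18\binom{\ell-4}{2}(2(n-\ell))^\ell$ snakes of length $\ell$ on
$x_1,\dots,x_n$.
\end{lemma}

\begin{proof}
The path and the clause $w_1\vee w_i$ force $w_i,\dots,w_\ell$ to be true,
which violates $\overline w_j\vee\overline w_\ell$. If $w_1\vee w_i$ is
deleted, set all the $w$'s false. If $\overline w_j\vee\overline w_\ell$ is
deleted, set them all true. If $w_t\to w_{t+1}$ is deleted, set
$w_1,\dots,w_t$ true and the rest false. In each case the remaining clauses
are satisfied.

There are $\binom{\ell-4}2$ choices for $(i,j)$, and at least
$(2(n-\ell))^\ell$ for the literals. Viewed as a graph on its variables, a
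snake consists of two disjoint cycles joined by a path. We can recover the
order of the variables, and from it $i$, $j$ and the signs, by deciding which
cycle comes first and choosing a direction around each. So each snake is
counted at most $8$ times.
\end{proof}

\section{Strategy of the Proof}\label{sec:strategy}

\subsection{\sc Results for the Model $F_{n,p}$}

Theorem~\ref{thm:main} is a routine consequence of the following statement;
see Appendix~\ref{app}.

\begin{theorem}\label{thm:p}
Let $0<\eps\le1/10$, and suppose that $\Lambda=\eps^3n$ is at least $100$.

\noindent i) If $p=(1-\eps)/(2n)$, then, for an absolute constant $c>0$,
\[
1-10/\Lambda\le\Pr(F_{n,p}\isSAT)\le1-c/\Lambda .
\]

\noindent ii) If $p=(1+\eps)/(2n)$, then
\[
\tfrac14e^{-36\Lambda}\le\Pr(F_{n,p}\isSAT)\le2e^{-\Lambda/400}.
\]
\end{theorem}

In the proof we keep $p$ fixed and let the number $k$ of variables vary. The
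first of our three lemmas handles the subcritical values of $k$.

\begin{lemma}\label{lem:count}
Let $0<\eps<1$ and $2kp\le1-\eps$, and let $B$ be a fixed formula with
$|V(B)|\le1/\eps$. Then $F_{k,p}$ contains an ear of $B$ with probability at
most $20p/\eps^3$.
\end{lemma}

For $0\le a\le k$, let $f_k(a)$ be the probability that $F_{k,p}$ has a
satisfying assignment in which $a$ prescribed, strictly distinct literals are
true. By symmetry it does not matter which literals are prescribed. Put
$f_k(a)=0$ for $a>k$. Then $f_k(a)$ is non-increasing in $a$, and
$f_k(0)=\Pr(F_{k,p}\isSAT)$.

\begin{lemma}\label{lem:step}
Let $q=2p/(1+p)$. If $1\le a\le k$ and $\xi\sim\Bin(k-a,q)$, then
\[
f_k(a)=(1-p)^{a-1}(1-p^2)^{k-a}\;\E f_{k-1}(a-1+\xi).
\]
\end{lemma}

\begin{lemma}\label{lem:branch}
For every $k\ge1$ and every real $\sigma$,
\[
f_k(0)\le(1-\sigma)^2f_{k-1}(0)+2\sigma f_k(1).
\]
\end{lemma}

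\subsection{\sc Heuristics for the Exponent $\eps^3n$}

This subsection is motivation only. Lemma~\ref{lem:step} describes a random
walk $a$, with drift about $\eps_k=2pk-1$, which is killed at rate about
$pa$. Starting from $k=n$, the drift takes $\Theta(\eps n)$ steps to become
negative, and meanwhile the walk climbs to height $\Theta(\eps^2n)$. It
therefore survives with probability about
$\exp(-p\cdot\eps n\cdot\eps^2n)$. This is the source of the lower bound.

For the upper bound, suppose that $f_k(a)\approx b_k(1-\sigma_k)^a$, so that
$\sigma_k$ plays the role of the density of the spine given satisfiability.
One application of Lemma~\ref{lem:step} multiplies this expression by about
$\exp(-pa-\eps_k\sigma_k+\sigma_k^2/2)$. The first term allows $\sigma_k$ to
grow by order $p$ with each variable, so $\sigma_k$ can be a small multiple
of $\eps_k$. The other two terms then allow $b_k$ to shrink by a factor
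$1-\sigma_k^2$. Lemma~\ref{lem:branch} supplies the same factor at $a=0$.
Finally, $\sum_k\sigma_k^2=\Theta(\eps^3n)$.

\section{Probability of Satisfiability}\label{sec:sat}

We now deduce Theorem~\ref{thm:p} from the three lemmas. Note that its
hypotheses give $\eps^2n\ge10^3$ and $\eps n\ge10^4$.

\subsection*{\sc Lower bounds}

\begin{proof}[Proof of the lower bound in the subcritical regime]
Every UNSAT formula has a minimal UNSAT subformula. By Lemmas~\ref{lem:ear}
and \ref{lem:count} with $B=\emptyset$,
\begin{equation}\label{eq:sub}
\Pr(F_{k,p}\isUNSAT)\le20p/\eps^3\qquad\text{whenever }2kp\le1-\eps.
\end{equation}
For $k=n$ and $p=(1-\eps)/(2n)$, the right side is at most $10/\Lambda$.
\end{proof}

\begin{proof}[Proof of the lower bound in the supercritical regime]
Let $p=(1+\eps)/(2n)$. We have $(1-p^2)^n\ge1-np^2\ge1-p$ and $q\le2p$. Since
$f_{k-1}$ is non-increasing, Lemma~\ref{lem:step} gives, for $1\le k\le n$
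and $a\ge1$,
\begin{equation}\label{eq:lowstep}
f_k(a)\ge(1-p)^a\,\E f_{k-1}(a-1+\eta),\qquad\eta\sim\Bin(k,2p).
\end{equation}
(If $a>k$, both sides vanish.) Set
\[
L=\eps/p,\qquad H=\lfloor\eps L\rfloor,\qquad t_*=\lceil2L\rceil+1 .
\]
Then $\eps n\le L\le2\eps n$, $H\ge\eps L/2$ and $t_*\le3L<n$. Take
independent random variables $\eta_i\sim\Bin(n-i+1,2p)$, and for
$0\le t\le t_*$ put $W_t=H+\sum_{i=1}^t(\eta_i-1)$. Let $T$ be the first time
that $W_t=0$, or $T=t_*$ if there is no such time. The walk goes down by at
most $1$ in a step, so $W_t\ge1$ for $t<T$. Applying \eqref{eq:lowstep} at
each step before time $T$, we obtain
\begin{equation}\label{eq:walk}
f_n(0)\ge f_n(H)\ge
\E\bigl[(1-p)^{W_0+\dots+W_{T-1}}f_{n-T}(W_T)\bigr].
\end{equation}

Now $\E W_t=H+pt(L+1-t)$ and $\Var W_{t_*}\le2pn\,t_*\le4L$. Kolmogorov's
inequality for sums of independent random variables gives
\[
\Pr\Bigl(\max_{t\le t_*}|W_t-\E W_t|\ge H\Bigr)
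\le\frac{\Var W_{t_*}}{H^2}\le\frac{16}{\eps^2L}\le\frac{16}\Lambda
\le\frac12 .
\]
So with probability at least $1/2$,
\[
pt(L+1-t)<W_t<2H+pt(L+1-t)\qquad\text{for all }0\le t\le t_*.
\]
Suppose that this holds, and recall that $pL^2=\eps L\ge H$. Then $W_t>0$ for
$t\le L$, while $W_{t_*}<2H-2pL^2\le0$. Hence $T>L$ and $W_T=0$. It follows
that $2(n-T)p\le1-\eps$, and \eqref{eq:sub} gives
$f_{n-T}(W_T)\ge1-20/\Lambda\ge1/2$. Moreover $W_t<3\eps L$ for all $t$, so
$W_0+\dots+W_{T-1}\le9\eps L^2$. Substituting in \eqref{eq:walk} and using
$1-p\ge e^{-2p}$, we conclude that
\[
f_n(0)\ge\tfrac14e^{-18p\eps L^2}=\tfrac14e^{-18\eps^2L}
\ge\tfrac14e^{-36\Lambda}.\qedhere
\]
\end{proof}

\subsection*{\sc Upper bounds}

\begin{proof}[Proof of the upper bound in the subcritical regime]
Let $p=(1-\eps)/(2n)$. For a snake $B$ of length $\ell\le1/\eps$, let $A_B$
be the event that $F_{n,p}$ contains $B$ but no ear of $B$. On $A_B$,
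Lemmas~\ref{lem:ear} and \ref{lem:snake} show that $B$ is the only minimal
UNSAT subformula of $F_{n,p}$. The events $A_B$ are therefore disjoint, and
each implies that $F_{n,p}$ is UNSAT.

An ear of $B$ uses no clause of $B$, so independence and
Lemma~\ref{lem:count} give
$\Pr(A_B)\ge p^{\ell+1}(1-10/\Lambda)\ge p^{\ell+1}/2$. Since
$\ell\le1/\eps\le\eps n$, we also have
$(2p(n-\ell))^\ell\ge(1-\eps)^{2/\eps}\ge1/16$. Summing over the snakes
counted in Lemma~\ref{lem:snake}, we get
\[
\Pr(F_{n,p}\isUNSAT)
\ge\frac p{256}\sum_{\ell=6}^{\lfloor1/\eps\rfloor}\binom{\ell-4}2
=\frac p{256}\binom{\lfloor1/\eps\rfloor-3}3\ge\frac c{\eps^3n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound in the supercritical regime]
Let $p=(1+\eps)/(2n)$, $q=2p/(1+p)$ and $k_0=\lceil1/q\rceil$. Since
$1/q=n/(1+\eps)+1/2$, we have $n-k_0-1\ge\eps n/2$, and in particular
$q\ge1/n$. For $k_0\le k\le n$, define
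\[
\sigma_k=\frac{(k-k_0)q}4,\qquad b_k=\prod_{j=k_0}^{k-1}(1-\sigma_j^2).
\]
Note that $0\le\sigma_k\le(nq-1)/4\le\eps/4<1/6$. We claim that
\begin{equation}\label{eq:claim}
f_k(a)\le b_k(1-\sigma_k)^{a-1}\qquad\text{for all }a\ge0.
\end{equation}
For $k=k_0$ the right side equals $1$, and for $a>k$ the left side is $0$.
Let $k_0<k\le n$, assume \eqref{eq:claim} for $k-1$, and write
$\sigma=\sigma_{k-1}$.

Suppose first that $1\le a\le k$. In Lemma~\ref{lem:step} we have
$\E(1-\sigma)^\xi=(1-q\sigma)^{k-a}$, so the induction hypothesis gives
\begin{equation}\label{eq:two}
f_k(a)\le b_{k-1}\cdot\frac{(1-q\sigma)^{k-1}}{1-\sigma}\cdot
\left(\frac{(1-p)(1-\sigma)}{1-q\sigma}\right)^{a-1}.
\end{equation}
Now $(k-1)q\ge1+4\sigma$, and $1-x\ge e^{-x-x^2}$ for $0\le x\le1/2$. Hence
\[
(1-q\sigma)^{k-1}\le e^{-\sigma-4\sigma^2}\le(1-\sigma)(1-\sigma^2).
\]
Next, $p\ge q/2$ and $\sigma\le1/6$ imply $p(1-\sigma)\ge q/4+q\sigma$. Hence
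\[
(1-p)(1-\sigma)\le1-\sigma_k-q\sigma\le(1-\sigma_k)(1-q\sigma).
\]
Thus the two fractions in \eqref{eq:two} are at most $1-\sigma^2$ and
$1-\sigma_k$, respectively. This proves \eqref{eq:claim} for $a\ge1$.

In particular $f_k(1)\le b_k\le b_{k-1}$. Since also
$f_{k-1}(0)\le b_{k-1}/(1-\sigma)$, Lemma~\ref{lem:branch} gives
\[
f_k(0)\le(1-\sigma)b_{k-1}+2\sigma b_{k-1}
=\frac{b_k}{1-\sigma}\le\frac{b_k}{1-\sigma_k}.
\]
This is the case $a=0$, and the induction is complete.

Taking $k=n$ and $a=0$ in \eqref{eq:claim}, we find that
\[
f_n(0)\le2\exp\Bigl(-\frac{q^2}{16}\sum_{j=0}^{n-k_0-1}j^2\Bigr)
\le2\exp\Bigl(-\frac{(\eps n/2)^3}{48n^2}\Bigr)\le2e^{-\Lambda/400}.\qedhere
\]
\end{proof}

\section{Proofs of the Three Lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Let $\ell=|V(B)|$. There are at most $(2k)^s$ choices for $w_1,\dots,w_s$,
and then at most $2(\ell+s)$ for each of $w_0$ and $w_{s+1}$. Each ear is
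present with probability $p^{s+1}$. So the expected number of ears is at most
\[
4p\sum_{s\ge0}(\ell+s)^2(1-\eps)^s
\le4p\Bigl(\frac{\ell^2}\eps+\frac{2\ell}{\eps^2}+\frac2{\eps^3}\Bigr)
\le\frac{20p}{\eps^3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Let $x$ be one of the prescribed literals, and set it true. The clauses
containing $x$ are now satisfied, and each clause $x\to y$ that is present
requires $y$ to be true.

If $y$ is one of the other $a-1$ prescribed literals, then $x\to y$ requires
nothing new, while $x\to\overline y$ must be absent. This accounts for the
factor $(1-p)^{a-1}$.

If $z$ is one of the $k-a$ variables with no prescribed value, then $x\to z$
and $x\to\overline z$ must not both be present. This accounts for the factor
$(1-p^2)^{k-a}$. Given that they are not both present, one of them is present
with probability $2p(1-p)/(1-p^2)=q$, independently for different $z$. In
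that case a literal of $z$ becomes prescribed.

We are left with $a-1+\xi$ strictly distinct prescribed literals. The clauses
not involving the variable of $x$ have not been examined, and they form an
independent copy of $F_{k-1,p}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:branch}]
Condition on the set $F'$ of clauses of $F_{k,p}$ that do not involve $x_k$;
this is a copy of $F_{k-1,p}$. Whether $F_{k,p}$ has a satisfying assignment
with $x_k$ true now depends only on the clauses containing the literal
$\overline x_k$. Whether it has one with $x_k$ false depends only on the
clauses containing the literal $x_k$. These two events are therefore
conditionally independent, and by symmetry they have the same conditional
probability $Q=Q(F')$. Consequently
\[
f_k(1)=\E Q,\qquad f_k(0)=\E(2Q-Q^2).
\]
Since $2Q-Q^2=(1-\sigma)^2+2\sigma Q-(1-\sigma-Q)^2$, and $Q=0$ whenever $F'$
is UNSAT, we have
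\[
2Q-Q^2\le(1-\sigma)^2\,\mathbf 1_{\{F'\text{ is SAT}\}}+2\sigma Q .
\]
Taking expectations proves the lemma.
\end{proof}

\appendix

\section{From $F_{n,p}$ to $F_{n,m}$}\label{app}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $S(m)=\Pr(F_{n,m}\isSAT)$, a non-increasing function of $m$. Take
$\eps_0=1/6000$, and let $\lambda_0\ge10$ be a large constant. Suppose first
that $m=(1+\eps)n$ with $\lambda_0n^{-1/3}\le|\eps|\le\eps_0$, and put
\[
\Lambda=|\eps|^3n=|\lambda|^3,\qquad p_\pm=\frac{1+\eps\pm|\eps|/2}{2n}.
\]
The number $X_\pm$ of clauses in $F_{n,p_\pm}$ is binomial, with mean
$\mu_\pm=2n(n-1)p_\pm\le1.1n$. Moreover $\mu_+-m$ and $m-\mu_-$ are both at
least $|\eps|n/3$.

The Chernoff bound \cite[Theorem 2.1]{JLR00} implies that a binomial random
variable $X$ with mean $\mu$ satisfies each of $X\ge\mu+t$ and $X\le\mu-t$
with probability at most $e^{-t^2/(3\mu)}$, for $0\le t\le\mu$. So
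$\Pr(X_+<m)$ and $\Pr(X_->m)$ are at most
$e^{-\eps^2n/30}\le e^{-200\Lambda}$. Given its number of clauses, $F_{n,p}$
is uniformly distributed. The monotonicity of $S$ therefore gives
\[
\Pr(F_{n,p_+}\isSAT)-e^{-200\Lambda}\le S(m)
\le\Pr(F_{n,p_-}\isSAT)+e^{-200\Lambda}.
\]
Theorem~\ref{thm:p} applies to $p_+$ and $p_-$, with $|\eps|/2$ or
$3|\eps|/2$ in place of $\eps$. It yields
\begin{align*}
\frac{8c}{27\Lambda}-e^{-200\Lambda}&\le1-S(m)
\le\frac{80}\Lambda+e^{-200\Lambda}&&\text{if }\eps<0,\\
\tfrac14e^{-122\Lambda}-e^{-200\Lambda}&\le S(m)
\le2e^{-\Lambda/3200}+e^{-200\Lambda}&&\text{if }\eps>0.
\end{align*}
If $\lambda_0$ is large enough, these are the first and third cases of the
theorem.

Finally, suppose that $|\lambda|\le\lambda_0$. For large $n$ there are
integers $m_-$ and $m_+$ whose values of $\lambda$ lie in
$[-2\lambda_0,-\lambda_0]$ and $[\lambda_0,2\lambda_0]$, respectively, and to
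which the cases just proved apply. Then $S(m_+)\le S(m)\le S(m_-)$, so $S(m)$
is bounded away from both $0$ and $1$.
\end{proof}

\end{document}
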